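\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\vv}{{\mathbb V}}
\newcommand{\aaa}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Aa}{{\mathscr A}}
\newcommand{\Bb}{{\mathscr B}}
\newcommand{\Dd}{{\mathscr D}}
\newcommand{\Ff}{{\mathscr F}}
\newcommand{\Gg}{{\mathscr G}}
\newcommand{\Ll}{{\mathscr L}}
\newcommand{\Mm}{{\mathscr M}}
\newcommand{\Oo}{{\mathscr O}}
\newcommand{\Pp}{{\mathscr P}}
\newcommand{\Rr}{{\mathscr R}}
\newcommand{\Uu}{{\mathscr U}}
\newcommand{\Aff}{{\bf Aff}}
\newcommand{\Perf}{{\rm Perf}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
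\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Geometricity via the Rees algebra]{Geometricity of the $\infty$-stack
of perfect complexes with $\lambda$-connection, via the Rees algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Simpson's theorem that the stack of perfect complexes
on a projective formal category of smooth type is locally geometric, and of
its application to the Hodge filtration $\Mm_{Hod}(X,\Perf)$. Graded modules
over the Rees algebra of the ring of differential operators realize the moduli
stack as an open substack of a finite tower of linear stacks over a power of
$\Perf(X)$. The main calculation is with the Koszul complex of a symmetric
algebra. We use no weak module structures, deformation theory or general
representability theorem.
\end{abstract}

\maketitle

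\section{Introduction}

A {\em perfect complex with integrable connection} on a smooth projective
variety $X$ is a complex of $\Dd_X$-modules which is perfect over $\Oo_X$.
Replacing connections by $\lambda$-connections deforms these objects into
complexes of Higgs sheaves. With a semistability condition at $\lambda=0$, they
form a stack $\Mm_{Hod}(X,\Perf)$ over $\aaa^1$. Simpson showed that this stack
is locally geometric \cite[Theorem 7.1]{Simpson}. He deduced this from the
local geometricity of the stack $\Mm(\Lambda/S,\Perf)$ of $\Oo$-perfect
complexes of $\Lambda$-modules, where $\Lambda$ is the ring of differential
operators of any formal category of smooth type on a smooth projective family
$X\to S$ \cite[Theorem 6.13]{Simpson}. We reprove both statements, as Theorems
\ref{main} and \ref{hodge}. In the first, smoothness of $X\to S$ is weakened to
flatness.

The difficulty is that an action of $\Lambda$ on a complex, up to homotopy,
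involves infinitely many coherences and operators of all orders. In
\cite{Simpson} the action is encoded, over an affine open set, by a
Maurer-Cartan element in a Hochschild-like algebra. These weak actions are
strictified, glued by a \v{C}ech construction, truncated by means of the
Hochschild-Kostant-Rosenberg theorem, and made finite dimensional by bounding
orders of poles. Simpson suggested two other routes: Lurie's representability
theorem, and the theory of To\"en and Vaqui\'e for dg categories of finite type
\cite{ToenVaquie}. The first has become a standard approach to mapping stacks
\cite{HLP}; see \cite{PortaSala} \cite{PantevToen} for derived methods in the
de Rham setting. On either route the charts are supplied by a substantial
general theorem of derived geometry, whose hypotheses then have to be checked.

We obtain the charts directly. Let $R=\bigoplus\Lambda_kt^k$ be the Rees algebra
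for the order filtration. Then $R/tR=\Sym\Theta$, for a vector bundle $\Theta$
of rank $r$. A complex of $\Lambda$-modules amounts to a complex of graded
$R$-modules $M$ in which all the maps
$$
M_0\stackrel{t}{\longrightarrow}M_1\stackrel{t}{\longrightarrow}M_2
\stackrel{t}{\longrightarrow}\cdots
$$
are quasiisomorphisms. The Koszul complex shows that this happens exactly when
$M$ is generated in weights $\leq r$, in the derived sense, and {\em the first
$r$ maps} are quasiisomorphisms. A complex generated in weights $\leq r$ is
built by attaching generators one weight at a time, and each attaching map is
an arbitrary morphism between two perfect complexes on $X$. So these complexes
form a tower of linear stacks over $\Perf(X/S)^{r+1}$. The condition on the
first $r$ maps is open, and geometricity follows. This argument is carried out
in \S\S\ref{sec-rees}--\ref{sec-geom}.

For example, if $X$ is a point and $\Lambda=\cc[x]$, the tower parametrizes
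pairs of maps $t,xt:M_0\rightrightarrows M_1$. These are the perfect complexes
on $\pp^1$, and the open condition says that the support avoids $\infty$. In
general the tower should be thought of as Beilinson's description
\cite{Beilinson} of complexes on a noncommutative $\pp^r$-bundle. Such
descriptions are the closest precedent for our method. They were developed by
Kapustin-Kuznetsov-Orlov \cite{KKO}, by Ben-Zvi and Nevins \cite{BenZviNevins},
who applied them to moduli of ideals in $\Dd_X$ on a curve, and by Muller
\cite{Muller} for Lie algebroids. The commutative prototype is the treatment of
Higgs sheaves in \cite{Moduli2} as sheaves on a projective completion of
$T^{\ast}X$. Our contribution is to obtain geometricity from this picture.
Because we work with graded modules themselves, and not modulo torsion, the
Beilinson equivalence is not needed.

The other sections make the proof complete, and their ideas are largely due to
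earlier authors. In \S\ref{sec-perf} we prove that $\Perf(X/S)$ is locally
geometric, adapting the induction on amplitude used for $\Perf$ in
\cite{ToenVaquie}. In \S\ref{sec-crys} we compare $\Lambda$-modules with
complexes on the crystalline site. The strategy, based on formula \eqref{eval},
is that of \cite[\S 3.6]{Simpson}; see also \cite{GaitsgoryRozenblyum}. In
\S\ref{sec-hodge} we follow \cite{Simpson} in reducing openness of
semistability to the case of a curve, where a direct formula replaces the
d\'evissage. No result of \cite{Simpson} or \cite{ToenVaquie} is assumed in
proving the two theorems.

The ground field is $\cc$, and $\Aff$ is the \'etale site of affine schemes of
finite type. Points are $\cc$-points. Categories and stacks are
$(\infty,1)$-categories and $(\infty,1)$-stacks. For complexes, tensor products,
pullbacks, limits and $\Hom$ are derived, and $\Map$ is the mapping space. We
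use freely the standard descent properties of derived categories of modules and
of perfect complexes \cite{HirschowitzSimpson} \cite{Lurie}.

\section{Linear stacks and perfect complexes}
\label{sec-perf}

\subsection{Geometric stacks}

A stack of $\infty$-groupoids is {\em geometric} if it is a geometric $n$-stack
\cite{geometricN} for some $n$. This includes being of finite type. It is {\em
locally geometric} if it is a union of geometric open substacks. A morphism is
geometric if its pullback to every affine scheme is a geometric stack; open and
closed immersions are examples. We need the following formal properties
\cite[\S 2]{geometricN}.
\begin{itemize}
\item[(G1)] Geometric stacks are closed under fiber products, and geometric
morphisms under composition. The source of a geometric morphism is (locally)
geometric if the target is.
\item[(G2)] The image of a geometric stack under a smooth geometric morphism is
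an open substack, and it is geometric.
\end{itemize}
By (G2), a finite union of geometric open substacks is geometric. Hence a
morphism from a geometric stack to a locally geometric one factors through a
geometric open substack.

As in \cite{Simpson}, a stack of categories $\Mm$ is {\em locally geometric} if
two conditions hold. Its interior $\Mm^{\rm int}$, obtained by discarding the
noninvertible morphisms, is locally geometric; and the stack of morphisms
between any two objects over an affine scheme is geometric.

\subsection{Linear stacks}

For a perfect complex $K$ on $Z\in\Aff$, let $\vv(K)$ be the stack
$Z'\mapsto\Map(\Oo_{Z'},K_{Z'})$ over $Z$. Call a morphism {\em linear} if its
pullback to every affine scheme has this form. The next lemma is well known
\cite{geometricN} \cite{ToenVaquie}. Amplitude always means Tor-amplitude.

\begin{lemma}
\label{linear}
The stack $\vv(K)$ is geometric. It is smooth over $Z$ if $K$ has amplitude
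$\leq 0$.
\end{lemma}
\begin{proof}
Suppose first that $K$ is a complex of vector bundles in degrees $[-m,0]$. The
vector bundle $\vv(K^0)$ surjects onto $\vv(K)$. This map is a torsor under
$\vv(K^{<0}[-1])$, which is smooth and geometric by induction on $m$. So
$\vv(K)$ is geometric by (G2), with a chart which is smooth over $Z$. For any
bounded complex of vector bundles $K$, the stack $\vv(K)$ is closed in
$\vv(K^{\leq 0})$, being the zero locus of $d:\vv(K^{\leq 0})\to\vv(K^1)$.
\end{proof}

\subsection{Perfect complexes}

From now on $X\to S$ is a flat projective morphism of schemes of finite type.
Our assertions are local on $S$, so we take $S$ affine. For $Z\in\Aff/S$ put
$X_Z:=X\times_SZ$. Let $\Perf(X/S)$ be the stack $Z\mapsto\Perf(X_Z)$, and let
$\Pp$ be its interior. Perfect complexes $V,W$ on $X_Z$ have two classical
properties.
\begin{itemize}
\item[(P1)] The complex $\Hom(V,W)=R\Gamma(X_Z,V^{\vee}\otimes W)$ is perfect
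on $Z$ and commutes with base change \cite[Tag 0B91]{Stacks}. So the morphisms
$V\to W$ form a linear stack over $Z$.
\item[(P2)] The Betti numbers $\dim H^i(V\otimes\cc(x))$ are upper
semicontinuous in $x$. Since $X_Z\to Z$ is proper, imposing upper bounds on
them along a fiber is an open condition on $Z$. This applies to vanishing of
$V$, and to having amplitude in $[a,b]$.
\end{itemize}

\begin{proposition}
\label{perf}
The stack $\Pp$ is locally geometric.
\end{proposition}
\begin{proof}
We treat the open substacks $\Pp^{[a,b]}$ of complexes with amplitude in
$[a,b]$, by induction on $b-a$. For $a=b$ this is the stack of vector bundles.
By the Quot scheme construction it is an Artin stack locally of finite type,
with affine diagonal \cite{Wang}.

Suppose $a<b$. For $V=\Oo(-n)^N[-b]$, let $\Uu_V$ be the stack of exact
triangles $V\to E\to E'$ in which $E'$ has amplitude in $[a,b-1]$ and
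$\Hom(V,E)$ has amplitude $\leq 0$. Giving a triangle amounts to giving $E'$
and a map $E'\to V[1]$. So $\Uu_V$ is open in a linear stack over
$\Pp^{[a,b-1]}$, and is locally geometric. It also amounts to giving $E$ and a
map $V\to E$. So $\Uu_V\to\Pp^{[a,b]}$ is smooth and geometric, by Lemma
\ref{linear}.

By (G2) it remains to lift each point $E$ of $\Pp^{[a,b]}$ to some $\Uu_V$.
Choose $n$ so that all the sheaves $H^i(E)(n)$ are globally generated and have
no higher cohomology. Then $H^iR\Gamma(E(n))=\Gamma(H^i(E)(n))$. Therefore
$\Hom(V,E)$ has amplitude $\leq 0$, and for suitable $N$ there is a map $V\to E$
which is surjective on $H^b$. Its cone has amplitude in $[a,b-1]$.
\end{proof}

\section{Complexes on a formal category}
\label{sec-crys}

\subsection{Differential operators}

A {\em formal category of smooth type} $(X,\Ff)$ over $S$ is a groupoid
$p_1,p_2:\Ff\rightrightarrows X$ in formal $S$-schemes, supported along its
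identity section, such that the ideal ${\bf j}$ of that section satisfies
$\bigoplus{\bf j}^k/{\bf j}^{k+1}=\Sym\Theta^{\vee}$ for a vector bundle $\Theta$
on $X$. Let $r$ be the rank of $\Theta$, or its maximum if it is not constant.
The subscheme $\Ff_k$ defined by ${\bf j}^{k+1}$ is finite and locally free
over $X$. Put
$$
\Lambda_k:=(p_{1\ast}\Oo_{\Ff_k})^{\vee},\qquad \Lambda:=\bigcup_k\Lambda_k .
$$
We recall the classical dictionary \cite[Ch.~II]{Berthelot}
\cite[Ch.~VIII]{Illusie}. Composition in $\Ff$ makes $\Lambda$ a filtered sheaf
of rings, with $\Oo_S$ central and
$$
\Lambda_0=\Oo_X,\qquad {\rm gr}\,\Lambda=\Sym\Theta .
$$
A left action of $\Lambda$ on a quasicoherent sheaf $V$ is equivalent to a
compatible system of isomorphisms $\epsilon_k:p_2^{\ast}V\to p_1^{\ast}V$ on the
$\Ff_k$, satisfying the unit and cocycle conditions. If sections of
$p_1^{\ast}V$ are viewed as linear maps $\Lambda_k\to V$, the correspondence is
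\begin{equation}
\label{taylor}
\epsilon_k(p_2^{\ast}v)=(u\mapsto uv).
\end{equation}
All of this commutes with base change on $S$.

Let $D(\Lambda)$ be the derived category of quasicoherent left
$\Lambda$-modules, that is, the limit of the $D(\Lambda(U))$ over the affine
open sets $U\subset X$. The stack $\Mm(\Lambda/S,\Perf)$ assigns to $Z$ the
full subcategory of objects of $D(\Lambda_Z)$ which are perfect over
$\Oo_{X_Z}$.

\subsection{Comparison with the crystalline site}

Let $[X/\!/\Ff]$ be the stack associated to the prestack
$\Gg:T\mapsto(\Ff(T)\rightrightarrows X(T))$. The big crystalline site is
$\Aff/[X/\!/\Ff]$. The stack $\Mm((X,\Ff)/S,\Perf)$ assigns to $Z$ the perfect
complexes of $\Oo$-modules on the crystalline site of $(X_Z,\Ff_Z)$. By
descent, this category is $\lim_{T\to\Gg_Z}\Perf(T)$, with $T$ running over
$\Aff/\Gg_Z$. The same limit computes the category of morphisms of stacks
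$[X/\!/\Ff]\times_SZ\to\Perf$.

\begin{proposition}
\label{crys}
There is an equivalence $\Mm(\Lambda/S,\Perf)\simeq\Mm((X,\Ff)/S,\Perf)$ over
$\Perf(X/S)$.
\end{proposition}
\begin{proof}
The functor $\Phi$ constructed below commutes with base change and with
restriction to open subsets of $X$. These subsets are stable under $\Ff$, so by
Zariski descent we may suppose that $Z=S$ and replace $X$ by an affine open set
$\Spec A$. Put $L=\Lambda(X)$ and $L_k=\Lambda_k(X)$.

Let $D(\Gg):=\lim_{T\to\Gg}D(\Oo(T))$. Its objects are the complexes $K$ of
presheaves of $\Oo$-modules on $\Aff/\Gg$ such that
$\Oo(T')\otimes_{\Oo(T)}K(T)\simeq K(T')$ for all $T'\to T$. The left
$L$-module $L$ is flat over $A$. So its isomorphisms $\epsilon_k$ define an
object $\Ll\in D(\Gg)$, with $\Ll(T)=\Oo(T)\otimes_AL$ and with a right action
of $L$. We get adjoint functors
$$
\Phi=\Ll\otimes_L-:D(L)\to D(\Gg),\qquad \Psi=\Hom(\Ll,-):D(\Gg)\to D(L).
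$$
We claim that evaluation at $1\in\Ll(X)$ is an equivalence
\begin{equation}
\label{eval}
\Hom(\Ll,K)\stackrel{\sim}{\longrightarrow}K(X)\qquad\mbox{for }K\in D(\Gg).
\end{equation}
This map is induced by $\Oo[X]\to\Ll$, where $\Oo[X]$ is the free module on the
presheaf represented by $X\in\Aff/\Gg$. Since $\Hom$ over $\Aff/\Gg$ is the
limit of the $\Hom$ over the $\Aff/T$, we may check the claim after restricting
to each $T=\Spec B$. There the presheaf represented by $X$ becomes
$T\times_{X,p_1}\Ff=\colim_kT_k$, where $T_k=T\times_X\Ff_k$. As $\Oo(T_k)$ is
dual to the finite projective $B$-module $B\otimes_AL_k$, the map becomes
$$
\Hom_B(B\otimes_AL,K(T))\longrightarrow\lim_kK(T_k)
=\lim_k\Hom_B(B\otimes_AL_k,K(T)).
$$
By \eqref{taylor} with $v=1$, it is induced by the inclusions $L_k\subset L$. It
is an equivalence because $L=\colim_kL_k$. This proves the claim.

The unit $V\to\Psi\Phi(V)$ followed by \eqref{eval} is the identity of
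$V=\Phi(V)(X)$, so the unit is an equivalence. Every object of $\Aff/\Gg$ maps
to $X$, so \eqref{eval} also shows that $\Psi$ is conservative. Hence $\Phi$ is
an equivalence. Finally $\Phi(V)(T)=\Oo(T)\otimes_AV$ is perfect for all $T$ if
and only if $V$ is perfect over $A$.
\end{proof}

\section{Graded modules over the Rees algebra}
\label{sec-rees}

\subsection{The Koszul filtration}

Let $R:=\bigoplus_{k\geq 0}\Lambda_kt^k\subset\Lambda[t]$. We call its grading
the {\em weight}. The element $t$ is a central nonzerodivisor of weight $1$, and
$$
R_0=\Oo_X,\qquad R/tR=\Sym\Theta,\qquad R/(t-1)R=\Lambda .
$$
In the derived category of quasicoherent graded left $R_Z$-modules, let
$\Rr(Z)$ be the full subcategory of objects $M=\bigoplus_{n\geq 0}M_n$ such that
each $M_n$ is perfect over $\Oo=\Oo_{X_Z}$. This defines a stack $\Rr$. All the
functors in this section commute with base change, and we omit $Z$ from the
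notation.

Regard $\Oo$ as the quotient of $R$ by its part of positive weight, and set
$$
G_n(M):=\Cone(t:M_{n-1}\to M_n),\qquad Q_n(M):=(\Oo\otimes_RM)_n .
$$
Thus $Q_n(M)$ is the complex of generators of $M$ in weight $n$. Let
$\Rr_n\subset\Rr$ be the full substack on which $Q_k=0$ for all $k>n$.

\begin{lemma}
\label{koszul}
The complex $Q_n(M)$ has a finite filtration with quotients
$\bigwedge^i\Theta\otimes G_{n-i}(M)[i]$, for $0\leq i\leq r$. In particular:
\begin{itemize}
\item[(a)] if $G_k(M)=0$ for $n-r\leq k<n$, then $Q_n(M)\simeq G_n(M)$;
\item[(b)] if $M_k=0$ for $k<n$, then $Q_n(M)\simeq M_n$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\Oo\otimes_RM=\Oo\otimes_{\Sym\Theta}(R/tR\otimes_RM)$, and the part of
$R/tR\otimes_RM$ of weight $k$ is $G_k(M)$. Replace $\Oo$ by its Koszul
resolution, whose terms are $\bigwedge^i\Theta\otimes\Sym\Theta$ with
$\bigwedge^i\Theta$ in weight $i$, and filter by $i$.
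\end{proof}

\subsection{Recognizing $\Lambda$-modules}

For a $\Lambda$-module $E$, let $E[t]$ be the graded $R$-module
$\bigoplus_{n\geq 0}Et^n$.

\begin{proposition}
\label{open}
The functor $E\mapsto E[t]$ identifies $\Mm(\Lambda/S,\Perf)$ with the full
substack of $\Rr_r$ on which $G_1=\cdots=G_r=0$.
\end{proposition}
\begin{proof}
On modules, the functor has the left adjoint
$$
M\mapsto M/(t-1)M=\colim(M_0\stackrel{t}{\to}M_1\stackrel{t}{\to}\cdots).
$$
Both functors are exact, so the adjunction passes to derived categories. The
counit is an isomorphism, and in weight $n\geq 0$ the unit is
$M_n\to\colim_kM_k$. Thus $E\mapsto E[t]$ identifies $\Mm(\Lambda/S,\Perf)$ with
the full substack of $\Rr$ on which $G_n=0$ for all $n\geq 1$.

Now suppose that $n>r$ and $G_1(M)=\cdots=G_{n-1}(M)=0$. By Lemma
\ref{koszul}(a), $G_n(M)$ vanishes if and only if $Q_n(M)$ does. By induction
on $n$, the conditions $G_n=0$ for $n>r$ may therefore be replaced by the
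conditions $Q_n=0$ for $n>r$.
\end{proof}

\subsection{Attaching generators}

For a perfect complex $V$ of $\Oo$-modules, put $F_n(V):=R\otimes_{\Oo}V$, with
$V$ placed in weight $n$. Its part of weight $k$ is
$\Lambda_{k-n}\otimes_{\Oo}V$. This is perfect, because $\Lambda_{k-n}$ is a
vector bundle for its left $\Oo$-module structure. It is zero for $k<n$, and is
$V$ for $k=n$. We have
\begin{equation}
\label{adj}
\Hom_R(F_n(V),M)=\Hom_{\Oo}(V,M_n),
\end{equation}
so $F_n$ is fully faithful. Also $Q_n(F_n(V))=V$, and $Q_k(F_n(V))=0$ for
$k\neq n$.

\begin{lemma}
\label{cells}
Every $M\in\Rr_n$ has a filtration $0=N^{-1}\to N^0\to\cdots\to N^n=M$ with
$\Cone(N^{k-1}\to N^k)\simeq F_k(Q_k(M))$. In particular $\Rr_{-1}=0$.
\end{lemma}
\begin{proof}
Put $M^0:=M$ and $M^{k+1}:=\Cone(F_k(M^k_k)\to M^k)$. By induction, $M^k$
vanishes in weights $<k$, and $Q_j(M^k)=Q_j(M)$ for $j\geq k$. Lemma
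\ref{koszul}(b) gives $M^k_k\simeq Q_k(M)$. It also shows, one weight at a time,
that $M^{n+1}=0$. Take for $N^k$ the fiber of $M\to M^{k+1}$.
\end{proof}

The next statement is the usual description of a category by a semiorthogonal
decomposition \cite{BondalKapranov}.

\begin{proposition}
\label{tower}
For $n\geq 0$, the stack $\Rr_n$ is equivalent to the stack of triples
$(N,V,\varphi)$, where $N\in\Rr_{n-1}$, $V\in\Perf(X/S)$, and
$\varphi:V\to N_n[1]$ is a morphism in $\Perf(X/S)$. If $M$ corresponds to
$(N,V,\varphi)$, then $Q_n(M)=V$ and $Q_k(M)=Q_k(N)$ for $k<n$.
\end{proposition}
\begin{proof}
By \eqref{adj}, a triple amounts to a morphism $F_n(V)\to N[1]$, hence to an
exact triangle $N\to M\to F_n(V)$. Send it to $M$. Applying $Q_k$ to the
triangle gives the last assertion and shows that $M\in\Rr_n$. Every object of
$\Rr_n$ arises in this way, by Lemma \ref{cells}.

Let $N'\to M'\to F_n(V')$ be a second such triangle. The space of morphisms
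between the two triangles is
$$
\Map(M,M')\times_{\Map(N,M')}\Map(N,N').
$$
By Lemma \ref{cells}, $N$ is an iterated extension of objects $F_k(W)$ with
$k<n$. So $\Hom_R(N,F_n(V'))=0$ by \eqref{adj}, and
$\Map(N,N')\to\Map(N,M')$ is an equivalence. The displayed space is therefore
$\Map(M,M')$, which proves full faithfulness.
\end{proof}

\section{Geometricity}
\label{sec-geom}

\begin{theorem}
\label{main}
Let $(X,\Ff)$ be a formal category of smooth type over $S$, with $X\to S$ flat
and projective, and let $\Lambda$ be its ring of differential operators. Then
$$
\Mm:=\Mm(\Lambda/S,\Perf)\simeq\Mm((X,\Ff)/S,\Perf)
$$
is locally geometric, and the forgetful morphism $\Mm^{\rm int}\to\Pp$ is
geometric.
\end{theorem}
\begin{proof}
The equivalence is Proposition \ref{crys}. By Proposition \ref{tower} and (P1),
each morphism $\Rr_n^{\rm int}\to\Rr_{n-1}^{\rm int}\times_S\Pp$ is linear,
hence geometric. Therefore
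$$
q=(Q_0,\ldots,Q_r):\Rr_r^{\rm int}\longrightarrow\Pp^{r+1}
$$
is geometric, the power being taken over $S$. By Proposition \ref{perf} and
(G1), $\Rr_r^{\rm int}$ is locally geometric. By Proposition \ref{open} and
(P2), $\Mm^{\rm int}$ is an open substack of it, and so is locally geometric.

For $E,E'\in\Mm(Z)$ we have $\Hom_{\Lambda}(E,E')=\Hom_R(E[t],E'[t])$. By Lemma
\ref{cells} and \eqref{adj}, this is an iterated extension of the complexes
$\Hom_{\Oo}(Q_k(E[t]),E')$ for $0\leq k\leq r$. By (P1) it is perfect and
commutes with base change. So the stack of morphisms $E\to E'$ is linear, hence
geometric.

Finally, let $\Uu\subset\Pp$ be a geometric open substack. Lemma \ref{koszul}
gives $Q_k(E[t])\simeq\bigwedge^k\Theta\otimes E[k]$. The morphism
$\Uu\to\Pp^{r+1}$ defined by the right hand sides factors through a geometric
open substack $\Uu'$. The preimage of $\Uu$ in $\Mm^{\rm int}$ is open in
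$q^{-1}(\Uu')$, so it is geometric. Every map from an affine scheme to $\Pp$
factors through such a $\Uu$, and (G1) gives the last assertion.
\end{proof}

Projectivity is also assumed in \cite{Simpson}; see \S 6.7 there. We have used
it, beyond properness, only in Proposition \ref{perf}. If one quotes
\cite{ToenVaquie} for that proposition, the theorem follows for smooth proper
$X\to S$ as well.

\section{Application to the Hodge filtration}
\label{sec-hodge}

Let $X$ now be a smooth polarized projective variety. Deformation of the
diagonal to its normal cone gives a formal category $X_{Hod}$ of smooth type on
$X\times\aaa^1$ over $\aaa^1$. Modules over its ring $\Lambda_{Hod}$ are sheaves
with integrable $\lambda$-connection, where $\lambda$ is the coordinate on
$\aaa^1$; it is unrelated to the variable $t$ above. By Theorem \ref{main}, the
corresponding stack $\Mm(X_{Hod},\Perf)$ is locally geometric.

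Let $\Aa$ be the category of semistable Higgs bundles on $X$ with vanishing
rational Chern classes. The full substack
$\Mm_{Hod}(X,\Perf)\subset\Mm(X_{Hod},\Perf)$ consists of the families $E$ such
that
$$
H^i(E_z)\in\Aa\quad\mbox{for all $i$ and all points $z$ with $\lambda(z)=0$.}
\leqno(\ast)
$$
For a finitely supported sequence $\underline b=(b_i)$ of nonnegative integers,
let $\Mm_{Hod}(X,\Perf(\underline b))$ be the substack on which, in addition,
the $i$th Betti number is everywhere at most $b_i$. These substacks cover
$\Mm_{Hod}(X,\Perf)$, and are open in it by (P2).

We use three classical facts about sheaves.
\begin{itemize}
\item[(S1)] A slope semistable Higgs bundle with vanishing Chern classes is an
iterated extension of slope stable Higgs bundles with vanishing Chern classes
\cite[Theorem 2]{Higgs}. In particular slope and Gieseker semistability define
the same category $\Aa$.
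\item[(S2)] Gieseker semistability is open in flat families of coherent Higgs
sheaves \cite[Lemma 3.7]{Moduli1}.
\item[(S3)] The Gieseker semistable sheaves with integrable
$\lambda$-connection and given Hilbert polynomial, for all $\lambda$, occur in
one flat family over an $\aaa^1$-scheme of finite type
\cite[Theorem 3.8]{Moduli1}.
\end{itemize}

\begin{lemma}
\label{abelian}
Among coherent Higgs sheaves, $\Aa$ is closed under extensions, kernels and
cokernels, hence under images. Membership in $\Aa$ is open in flat families.
\end{lemma}
\begin{proof}
Closure under extensions is clear. Openness follows from (S2), since local
freeness is open and Chern classes are locally constant. The rest is the
standard argument of \cite{Ringel}. A nonzero map between stable objects of
$\Aa$ is an injection of bundles of equal rank and degree, so its determinant
is invertible and it is an isomorphism. Given $f:A\to B$ in $\Aa$, filter $A$
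and $B$ by (S1), let $A_1$ be the first step of $A$, and use induction on the
rank of $A$. If $f(A_1)=0$, pass to $A/A_1\to B$. Otherwise $A_1$ maps
isomorphically onto a graded piece of $B$. Then $B/f(A_1)\in\Aa$, and
$A/A_1\to B/f(A_1)$ has the same kernel and cokernel as $f$.
\end{proof}

\begin{lemma}
\label{curve}
Let $E$ be an $\Oo$-perfect family of complexes of Higgs sheaves parametrized by
a smooth curve $C$. If $(\ast)$ holds at $c\in C$, then it holds near $c$.
\end{lemma}
\begin{proof}
Shrink $C$ so that the ideal of $c$ has a generator $\pi$, and the sheaves
$H^i:=H^i(E)$ are flat over $C-\{c\}$. Choose $m$ so that $\pi^m$ kills all
their $\pi$-power torsion. Put $E_n:=\Cone(\pi^n:E\to E)$, and regard it as a
complex of Higgs sheaves on $X$ by direct image. It is an iterated extension of
copies of $E_c$, so its cohomology lies in $\Aa$ by Lemma \ref{abelian}. There
are exact sequences
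$$
0\to H^i/\pi^nH^i\to H^i(E_n)\to\ker(\pi^n:H^{i+1}\to H^{i+1})\to 0 .
$$
The reduction map $E_{n+m}\to E_n$ induces a surjection on the left hand terms.
On the right hand terms it induces multiplication by $\pi^m$, which is zero.
Hence
$$
H^i/\pi^nH^i={\rm im}\left(H^i(E_{n+m})\to H^i(E_n)\right)\in\Aa .
$$
It follows that $\Aa$ contains $\pi^mH^i/\pi^{m+1}H^i$, the kernel of
$H^i/\pi^{m+1}H^i\to H^i/\pi^mH^i$. This is the fiber at $c$ of $\pi^mH^i$,
which has no $\pi$-torsion and so is flat over $C$. The nearby fibers therefore
lie in $\Aa$, and for $z\neq c$ the fiber is $H^i(E_z)$.
\end{proof}

\begin{theorem}
\label{hodge}
The substack $\Mm_{Hod}(X,\Perf)$ is open in $\Mm(X_{Hod},\Perf)$, and hence is
locally geometric. The open substacks $\Mm_{Hod}(X,\Perf(\underline b))$ which
cover it are geometric.
\end{theorem}
\begin{proof}
Given a family $E$ over $Z$, we must show that the set $W$ where $(\ast)$ fails
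is closed. We may replace $Z$ by $\lambda^{-1}(0)$. By generic flatness and
noetherian induction, $Z$ has a finite stratification such that the restriction
of $E$ to each stratum has flat cohomology sheaves. These commute with passage
to fibers, so $W$ is constructible by Lemma \ref{abelian}. If $W$ were not
closed, there would be a smooth curve $C\to Z$ sending a point $c$ outside $W$
and $C-\{c\}$ into $W$. This contradicts Lemma \ref{curve}.

Call a set of points of $\Mm(X_{Hod},\Perf)$ {\em bounded} if it lies in the
image of a scheme of finite type, or equivalently in a geometric open substack
of the interior. Suppose $E'$ and $E''$ are families over schemes $Z'$ and $Z''$
of finite type. The stack of morphisms $E''\to E'[1]$ over
$Z'\times_{\aaa^1}Z''$ is geometric by Theorem \ref{main}, and it carries a
family containing every extension of a member of $E''$ by a member of $E'$. So
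the extensions of one bounded set by another form a bounded set.

A point $E$ of $\Mm_{Hod}(X,\Perf(\underline b))$ is an iterated extension of
the $H^i(E)[-i]$. Each $H^i(E)$ is a semistable vector bundle with
$\lambda$-connection and vanishing Chern classes. For $\lambda=0$ this is
$(\ast)$. For $\lambda\neq 0$ it holds because a coherent sheaf with integrable
connection is locally free with vanishing Chern classes, and so are all its
subobjects. The rank of $H^i(E)$ is then the $i$th Betti number, which is at
most $b_i$. Only finitely many indices $i$ and Hilbert polynomials occur, so by
(S3) the $H^i(E)[-i]$ form a bounded set. Hence so do the $E$. Thus the interior
of $\Mm_{Hod}(X,\Perf(\underline b))$ is open in a geometric stack, and is
geometric.
\end{proof}

Condition $(\ast)$ is invariant under rescaling of $\lambda$-connections. So
$\Mm_{Hod}(X,\Perf)\to\aaa^1$ is $\Gm$-equivariant, and it is the Hodge
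filtration of its fiber $\Mm_{DR}(X,\Perf)$ over $\lambda=1$ in the sense of
\cite{Simpson}.

\end{document}
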